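\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\textbf{STATIONARY MEASURES FOR A SHELL MODEL OF TURBULENCE\\ WITH ONLY TWO DAMPED SHELLS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\textbf{Abstract.} We consider Gledzer's shell model, the real form of the GOY and Sabra models, with $N$ shells and white noise acting on at least the first two. For the standard parameters and for every $N$, we show that damping the last two shells is enough to produce a unique stationary measure, which attracts the law of every solution exponentially fast. Neither of these two shells can be left undamped if this is to hold for all such forcings. The main step is to prove that every inviscid solution which never excites the last shell is an equilibrium. We derive this from Bott's vanishing argument and a $2$-adic estimate.

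\medskip
\noindent\textbf{Key words.} shell models, partial damping, stationary measures, energy cascade, holomorphic foliations, non-archimedean absolute values.

\medskip
\noindent\textbf{2020 AMS Subject Classification.} 60H10, 37A25, 76F20, 37F75.

\section{Basic facts about Gledzer's model and partial damping}

This paper is concerned with the stochastic differential equation
\begin{equation}\label{sde}
dx=B(x)\,dt-Ax\,dt+\sigma\,dW,\qquad x\in\R^N,\quad N\geq 3.
\end{equation}
Here $W$ is a standard Brownian motion in $\R^N$, $A=\mathrm{diag}(\nu_1,\dots,\nu_N)$ with $\nu_n\geq0$, $\sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_N)$, and
\begin{equation}\label{B}
B_n(x)=k_nx_{n+1}x_{n+2}-\delta k_{n-1}x_{n-1}x_{n+1}-\eta k_{n-2}x_{n-2}x_{n-1},
\end{equation}
where
$$k_n=\lambda^n,\qquad \lambda>1,\qquad 0<\delta<1,\qquad \eta=1-\delta.$$
Components whose index is outside $\{1,\dots,N\}$ are always taken to be zero. The shell $n$ is called \emph{damped} if $\nu_n>0$ and \emph{forced} if $\sigma_n\neq0$.

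Systems of the form (\ref{B}) go back to E.~B.~Gledzer \cite{G}. They are also obtained by restricting the GOY model \cite{OY} or the Sabra model \cite{Sabra} to purely imaginary amplitudes (see \cite{M}). The \emph{standard parameters}, used to model three-dimensional turbulence, are $\lambda=2$ and $\delta=1/2$. The picture of the energy cascade suggests that energy injected in the first shells should cross any number of undamped shells and be absorbed in the last ones, so that a statistical steady state is reached. Theorem~\ref{main} proves this. We first fix some notation and describe what is known.

The triple products $T_n(x)=k_nx_nx_{n+1}x_{n+2}$ vanish unless $1\leq n\leq N-2$. For all $n\in\Z$ and $x\in\C^N$ they satisfy
\begin{equation}\label{triads}
x_nB_n(x)=T_n-\delta T_{n-1}-\eta T_{n-2},\qquad x_nT_{n+1}=\lambda\,x_{n+3}T_n.
\end{equation}
By the first identity, the flow $\Phi_t$ of the inviscid equation $\dot x=B(x)$ preserves the \emph{energy} and the \emph{helicity}
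$$|x|^2=\sum_n x_n^2,\qquad \sum_n h_nx_n^2,\quad h_n=(-1/\eta)^n.$$
We write $B'(x)$ for the Jacobian matrix of $B$, $(e_n)$ for the canonical basis, and
$$D(x)=\sum_n\nu_nx_n^2$$
for the dissipation. Every vector supported in a single residue class modulo $3$ is a zero of $B$. A long range of undamped shells therefore carries large families of equilibria, near which energy could accumulate.

The existence of a stationary measure for equations such as (\ref{sde}), with a general energy-preserving quadratic $B$ and with $\ker A\neq\{0\}$, was investigated by J.~Bedrossian and K.~Liss in \cite{BL}; see also the thesis of B.~Williamson \cite{W}. They treat the case where no non-zero inviscid trajectory stays in $\ker A$ and, under further hypotheses, the case where $\ker A$ consists of unstable equilibria. They combine the two mechanisms in some special situations. For the Sabra model, this allows the first two shells to be undamped. J.~Bedrossian, A.~Blumenthal, K.~Callis and K.~Liss \cite{BBCL} obtain a stationary measure for \emph{generic} nonlinearities when more than a third of the modes are damped. They need only one damped mode if the nonlinearity is redrawn at random times. D.~P.~Herzog and J.~C.~Mattingly \cite{HeM} show that a bounded number of damped modes suffices for \emph{random splittings} of the Lorenz-96 and Galerkin--Euler systems.

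These works leave open whether a number of damped modes independent of the dimension can suffice for one of the classical models itself (see the discussions in \cite[Section~1.4]{BBCL} and \cite[Section~1]{HeM}). To our knowledge, Theorem~\ref{main} is the first such result.

The difficulty is to describe the inviscid trajectories contained in $\ker A$ when this space has small codimension. For the Euler equations on a torus, solutions with finitely many Fourier modes are stationary, as was shown by T.~Elgindi, W.~Hu and V.~\v{S}ver\'ak \cite{EHS} in dimension two and by N.~Kishimoto and T.~Yoneda \cite{KY} in dimension three. We shall see that the corresponding statement for (\ref{B}) depends on arithmetic properties of $\lambda$ and $\delta$.

\section{Stationary measures of the partially damped model}

It\^o's formula gives the energy identity
\begin{equation}\label{energy}
|x(t)|^2=|x(0)|^2-2\int_0^tD(x(s))\,ds+t\tr\sigma^2+M_t,\qquad M_t=2\int_0^t\sigma x\cdot dW.
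\end{equation}
In particular, solutions of (\ref{sde}) are global. They define a Feller semigroup $P_t$ with generator
$$\mathcal L=\frac12\sum_n\sigma_n^2\partial_n^2+(B(x)-Ax)\cdot\nabla.$$
A \emph{stationary measure} is a probability measure invariant under this semigroup.

We call the pair $(\lambda,\delta)$ \emph{admissible} if
\begin{equation}\label{H1}
\delta\eta\lambda^4>\big(\eta+|\delta^2-\eta|\big)\lambda^2+\delta
\end{equation}
and if the field $\Q(\lambda,\delta)$ has a non-archimedean absolute value $|\cdot|_*$ such that
\begin{equation}\label{H2}
|\delta|_*=|\eta|_*,\qquad |\lambda^6\eta^5|_*<1.
\end{equation}
The standard parameters are admissible. For them, (\ref{H1}) reads $4>7/2$, and (\ref{H2}) holds for the $2$-adic absolute value because $\lambda^6\eta^5=2$.

\subsection{The main result}

\begin{theorem}\label{main}
Let $(\lambda,\delta)=(2,1/2)$, or more generally let $(\lambda,\delta)$ be admissible, and let $N\geq3$.

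\emph{(i)} If $\nu_{N-1}\nu_N>0$ and $\sigma_1\sigma_2\neq0$, then \emph{(\ref{sde})} has a unique stationary measure $\mu$. It has a smooth density, $\int e^{\kappa|x|}d\mu<\infty$ for every $\kappa>0$, and there are $C,c>0$ such that
\begin{equation}\label{mix}
\|P_t(x,\cdot)-\mu\|_{TV}\leq Ce^{|x|}e^{-ct},\qquad x\in\R^N,\ t\geq0.
\end{equation}

\emph{(ii)} If $\nu_{N-1}\nu_N=0$, then there are non-zero $\sigma_1,\dots,\sigma_N$ for which \emph{(\ref{sde})} has no stationary measure.
\end{theorem}

\subsection{Comments on the theorem}\label{comments}

In (i), all the other coefficients $\nu_n$ and $\sigma_n$ may vanish. When they do, the identities $\int\mathcal Lx_n^2\,d\mu=0$ and (\ref{triads}) give
$$-\int(T_n+\eta T_{n-1})\,d\mu=\frac{\sigma_1^2+\sigma_2^2}{2},\qquad 2\leq n\leq N-2.$$
The left-hand side is the mean flux of energy out of the first $n$ shells. Thus $\mu$ carries a constant positive flux across an arbitrarily long range where there is neither forcing nor damping. For this forcing, a single damped shell never suffices (see Section~\ref{easy}).

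There are many admissible pairs. If $\lambda$ is transcendental over $\Q(\delta)$, then (\ref{H2}) holds for the absolute value given by the order of vanishing at $\lambda=0$. Hence, for each $\delta$, all but countably many $\lambda$ satisfying (\ref{H1}) are allowed. Consider also the usual family $\eta=1/\lambda$, for which $h_n=(-1)^nk_n$. Here (\ref{H1}) becomes
$$\lambda^2(\lambda-1)>\max\big\{(\lambda-1)^2,\,3-(\lambda-2)^2\big\}+\delta,$$
which is true for $\lambda\geq2$, and (\ref{H2}) reduces to $|\lambda|_*<1$. Every rational or transcendental $\lambda\geq2$ is therefore allowed in this family.

Some condition like (\ref{H2}) is needed to describe the undamped trajectories. Put $b=\delta\lambda^2$ and $c=\eta\lambda^4$. In the variables $y_n=k_nx_n$, and after a linear change of time, the inviscid equation is
$$\dot y_n=y_{n+1}y_{n+2}-b\,y_{n-1}y_{n+1}-c\,y_{n-2}y_{n-1}.$$
Suppose that $b^2(b-1)(b+c)=(b^2+c)^2$, which happens for $\delta=1/2$ and $\lambda^2=5+3\sqrt3$. Substitution shows that
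$$y=\Big(u,\,1,\,\dot u,\,bu,\,-\gamma,\,-\frac cb\dot u,\,0,\,\frac cb\gamma,\,0,\dots,0\Big),\qquad \gamma=\frac{b(b+c)}{b^2+c},$$
is a solution whenever $\ddot u=-b^2\gamma u$. This is a periodic orbit which never goes beyond the eighth shell. We do not know whether (i) holds for such parameters.

The theorem concerns real amplitudes, and our proof does not cover the complex GOY and Sabra models. Its constants depend on $N$. In particular, we do not prove that the mean energy stays bounded as $N\to\infty$.

\subsection{Plan of the proof}

Part (ii) follows quickly from the balance of energy and helicity, and we begin with it.

For part (i), the main task is to show that an inviscid solution with $x_N\equiv0$ is constant. Such solutions fill a complex algebraic cone. If $B$ did not vanish on this cone, a Chern class argument would give points of the cone where $B(x)$ is non-zero and almost parallel to $x$. By (\ref{triads}), the normalized triple products at these points would converge to a finitely supported solution of a nonlinear recurrence. We rule out such a solution by estimating it with $|\cdot|_*$.

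The Nullstellensatz then bounds a power of $|B(x)|$ by the energy dissipated in unit time. A solution which dissipates little must therefore stay for a long time near a point supported in the first $N-2$ shells. A trace computation, based on (\ref{H1}), shows that the linearization at every non-zero point of this kind has an expanding direction, so that the noise makes such a stay unlikely. It follows that the system loses energy at high amplitude, and Harris' theorem applies. This last part follows the scheme of \cite{BL,BBCL}: rescaling at high energy, hypoelliptic smoothing, and escape from unstable points. It has to be adapted here to equilibria which are neither isolated nor hyperbolic.

\section{Proof of Theorem \ref{main}}

\subsection{The case where one of the last two shells is undamped}\label{easy}

Let $\mu$ be a stationary measure, and let $G=\sum g_nx_n^2$ be a first integral of $B$ with all $g_n>0$. Choose a smooth non-decreasing function $\chi$ which equals $t$ for $t\leq1$ and is constant for $t\geq2$. For $\rho>0$, the function $\rho\chi(G/\rho)$ is constant outside a compact set. Hence
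$$\mathcal L\big[\rho\chi(G/\rho)\big]=\chi'(G/\rho)\sum_ng_n(\sigma_n^2-2\nu_nx_n^2)+\frac2\rho\chi''(G/\rho)\sum_ng_n^2\sigma_n^2x_n^2$$
has integral zero with respect to $\mu$. The last term is bounded uniformly in $\rho$ and tends to $0$ pointwise as $\rho\to\infty$. Fatou's lemma shows that the numbers $d_n=2\int\nu_nx_n^2\,d\mu$ are finite, and dominated convergence gives $\sum g_nd_n=\sum g_n\sigma_n^2$. Taking $g_n=1$, and then $g_n=C+h_n$ with $C$ large, we find
$$\sum_nd_n=\sum_n\sigma_n^2,\qquad \sum_nh_nd_n=\sum_nh_n\sigma_n^2.$$
If $\sigma\neq0$, a stationary measure can therefore exist only if
\begin{equation}\label{hull}
\frac{\sum h_n\sigma_n^2}{\sum\sigma_n^2}\ \text{ belongs to the convex hull of }\ \{h_n:\nu_n>0\}.
\end{equation}

The numbers $h_n$ alternate in sign and strictly increase in modulus. For $m=N-1$ and for $m=N$, the number $h_m$ thus lies outside the convex hull of the others. If $\nu_m=0$, then (\ref{hull}) fails when $\sigma_m$ is large and all the other $\sigma_n$ equal $1$. This proves (ii).

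When exactly the first two shells are forced, the quotient in (\ref{hull}) lies strictly between $h_1$ and $h_2$, so it is equal to no $h_n$. At least two shells must then be damped, as stated in Section~\ref{comments}.

\subsection{The case where the last two shells are damped}

From now on, the hypotheses of (i) are in force. The letters $C$ and $c$ denote positive constants which may depend on $N,\lambda,\delta,A,\sigma$.

\subsubsection{Invariant algebraic cones}

The first lemma is a variant of R.~Bott's vanishing argument for holomorphic vector fields \cite{Bott}. We apply that argument on the closure of the graph of $B$, so that the zeros of $B$ do not interfere.

\begin{lemma}\label{bott}
Let $Y\subset\C^N$ be an irreducible algebraic cone. Assume that $B$ does not vanish identically on $Y$ and is tangent to $Y$ on a dense subset of its regular part. Then there are unit vectors $x^{(i)}\in Y$ and numbers $\omega_i\in\C\setminus\{0\}$ such that
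\begin{equation}\label{parallel}
\omega_i^{-1}B(x^{(i)})-x^{(i)}\longrightarrow0\quad\text{as }i\to\infty.
\end{equation}
\end{lemma}

\noindent\textit{Proof of Lemma \ref{bott}.} Write $\langle u,v\rangle=\sum u_n\bar v_n$. Let $\hat U$ be the set of regular points of $Y$ where $B\neq0$. By continuity, $B$ is a holomorphic vector field on $\hat U$. Let $U$ be the image of $\hat U$ in $\mathbb P^{N-1}$, and let $d=\dim U$. The closure $\Gamma$ of the graph
$$\{([x],[B(x)]):x\in\hat U\}\subset\mathbb P^{N-1}\times\mathbb P^{N-1}$$
is an irreducible projective variety of dimension $d$, and the graph is Zariski open in it. If $\Gamma$ meets the diagonal, there are unit vectors $x^{(i)}\in\hat U$ for which the distance from $[x^{(i)}]$ to $[B(x^{(i)})]$ tends to zero. Then (\ref{parallel}) holds with $\omega_i=\langle B(x^{(i)}),x^{(i)}\rangle$.

Assume on the contrary that $\Gamma$ lies in the complement $\mathcal O$ of the diagonal. For $x\in\hat U$, the vector $B(x)$ then projects to a non-zero tangent vector of $U$. In particular $d\geq1$. For linearly independent $x,v\in\C^N$, let $x^\perp$ be the component of $x$ orthogonal to $v$, and consider the $(1,0)$-forms
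$$\vartheta=\frac{\langle dx,x^\perp\rangle}{|x^\perp|^2},\qquad \vartheta_0=\frac{\langle dx,x\rangle}{|x|^2}=\partial\log|x|^2.$$
Both are unchanged when $x$ and $v$ are multiplied by non-zero constants. Both take the value $1$ on $x\cdot\partial_x$ and $0$ on $v\cdot\partial_v$. Their difference therefore defines a smooth $(1,0)$-form $\beta=\vartheta-\vartheta_0$ on $\mathcal O$. The form $\Theta_0=\bar\partial\vartheta_0$ is a non-zero constant multiple of the Fubini--Study form of the first factor. Set $\Theta=\Theta_0+\bar\partial\beta$ on $\mathcal O$.

Pull these forms back to $\hat U$ by the holomorphic map $x\mapsto(x,B(x))$. There we have $\Theta=\bar\partial\vartheta$ and $\vartheta(B)=0$. Since $B$ is holomorphic, applying $\bar\partial$ to the last identity gives $\iota_B\Theta=0$. The form $\Theta^d$, which has top degree on $U$, is thus annihilated at each point by a non-zero vector. Hence it vanishes, and $\int_\Gamma\Theta^d=0$.

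On the other hand,
$$\Theta^d-\Theta_0^d=\bar\partial\psi,\qquad \psi=\beta\wedge\sum_{j=0}^{d-1}\Theta^j\wedge\Theta_0^{d-1-j}.$$
The form $\psi$ is smooth near $\Gamma$ and has type $(d,d-1)$, so $\bar\partial\psi=d\psi$ on the regular part of $\Gamma$. By Stokes' theorem for analytic varieties, an exact smooth form has integral zero over a compact analytic variety, even a singular one \cite[Chapter~0, Section~2]{GH}. Consequently
$$\int_\Gamma\Theta^d=\int_U\Theta_0^d\neq0,$$
since the last integral is a non-zero multiple of the volume of $U$. This is a contradiction. $\Box$

\subsubsection{An arithmetic obstruction}

The next lemma is the only place where (\ref{H2}) is used.

\begin{lemma}\label{arith}
Let $(\tau_n)_{n\in\Z}$ be a finitely supported complex sequence, and put $\Delta_n=\tau_n-\delta\tau_{n-1}-\eta\tau_{n-2}$. If
\begin{equation}\label{rec}
\Delta_n\tau_{n+1}^2=\lambda^2\Delta_{n+3}\tau_n^2\quad\text{and}\quad\Delta_n\Delta_{n+1}\Delta_{n+2}=0\quad\text{for all }n\in\Z,
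\end{equation}
then $\tau=0$.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{arith}.} A non-archimedean absolute value extends to any field extension, so we may assume that $|\cdot|_*$ is defined on the field generated by $\lambda$, $\delta$ and the $\tau_n$. Set
$$a=\delta/\eta,\qquad g=1/\eta,\qquad m=\lambda^2\eta.$$
For the standard parameters, $a=1$ and $g=m=2$. In general, (\ref{H2}) and $\delta+\eta=1$ give
\begin{equation}\label{sizes}
|a|_*=1,\qquad |m|_*^3<|g|_*^2\leq1.
\end{equation}
With $s_n=\eta^{-n}\tau_n$ and $F_n=\eta^{-n}\Delta_n$, the hypotheses become
\begin{equation}\label{rec2}
F_n=s_n-as_{n-1}-gs_{n-2},\qquad F_ns_{n+1}^2=mF_{n+3}s_n^2,\qquad F_nF_{n+1}F_{n+2}=0.
\end{equation}
Call an index $p$ \emph{critical} if
$$|s_n|_*\leq|s_p|_*\ \text{ for all }n\geq p,\qquad |s_{p-1}|_*<|s_p|_*,\qquad |gs_{p-2}|_*<|s_p|_*.$$
These conditions force $s_p\neq0$. If $s\neq0$, the smallest index at which $|s_n|_*$ is maximal is critical. We show that every critical index is followed by a larger one, which is impossible for a finitely supported sequence.

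Let $p$ be critical. By homogeneity we may assume $s_p=1$. Then $|F_p|_*=1$, and $|F_n|_*\leq1$ for $n\geq p$. The second relation in (\ref{rec2}), with $n=p$, gives
\begin{equation}\label{step1}
|s_{p+1}|_*^2=|m|_*\,|F_{p+3}|_*<1.
\end{equation}
It follows that $|F_{p+1}|_*=|s_{p+1}-a-gs_{p-1}|_*=1$. The same relation with $n=p+1$ now gives
\begin{equation}\label{step2}
|s_{p+2}|_*\leq|m|_*^{1/2}\,|s_{p+1}|_*.
\end{equation}
Since $F_pF_{p+1}\neq0$, we must have $F_{p+2}=0$, that is, $s_{p+2}-as_{p+1}=g$. By (\ref{step2}), this forces $|s_{p+1}|_*=|g|_*$. Returning to (\ref{step1}), we obtain
$$|F_{p+3}|_*=\rho,\qquad\text{where }\rho=|g|_*^2/|m|_*.$$
By (\ref{sizes}) and (\ref{step2}),
\begin{equation}\label{step3}
|gs_{p+1}|_*=|g|_*^2<\rho,\qquad |s_{p+2}|_*\leq|m|_*^{1/2}|g|_*<\rho.
\end{equation}
As $F_{p+3}=s_{p+3}-as_{p+2}-gs_{p+1}$, we conclude that $|s_{p+3}|_*=\rho$.

Let $p'$ be the smallest index $\geq p+3$ at which $\max_{n\geq p+3}|s_n|_*$ is attained. This maximum is at least $\rho$. By (\ref{step3}) and the choice of $p'$, we have $|s_n|_*<|s_{p'}|_*$ for $p+2\leq n<p'$, and $|gs_n|_*<|s_{p'}|_*$ for $p+1\leq n<p'$. Thus $p'$ is critical. $\Box$

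\medskip

We can now describe the undamped trajectories. Define homogeneous polynomials by
$$f_0(x)=x_N,\qquad f_{j+1}=B\cdot\nabla f_j,$$
and let $Z\subset\C^N$ be their common zero set. Along a solution of $\dot x=B(x)$, the $j$-th time derivative of $x_N$ is $f_j(x)$. Since solutions are analytic, $Z$ is the set of initial data for which $x_N$ vanishes identically.

\begin{proposition}\label{rigid}
The field $B$ vanishes on $Z$. In other words, every real or complex solution of $\dot x=B(x)$ with $x_N\equiv0$ is constant.
\end{proposition}

\noindent\textit{Proof of Proposition \ref{rigid}.} Suppose that $B$ is not identically zero on some irreducible component $Y$ of the cone $Z$. The local complex flow of $B$ preserves $Z$. Hence $B$ is tangent to $Y$ at the regular points of $Y$ which lie on no other component. Let $x^{(i)}$ and $\omega_i$ be given by Lemma~\ref{bott}. The $\omega_i$ are bounded, so we may assume that $x^{(i)}\to\alpha$ and $\omega_i\to\omega$. Then
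$$|\alpha|=1,\qquad \alpha_N=0,\qquad B(\alpha)=\omega\alpha.$$

Let $l\leq N-1$ be the largest index with $\alpha_l\neq0$. From
$$0=B_{l+1}(\alpha)=-\eta k_{l-1}\alpha_{l-1}\alpha_l$$
we get $\alpha_{l-1}=0$. Each term of $B_l(\alpha)$ contains $\alpha_{l-1}$ or $\alpha_{l+1}$, so $\omega\alpha_l=0$. Thus $\omega=0$ and $B(\alpha)=0$. By induction on $n$, the first identity in (\ref{triads}) gives $T_n(\alpha)=0$, that is,
\begin{equation}\label{nothree}
\alpha_n\alpha_{n+1}\alpha_{n+2}=0\quad\text{for all }n.
\end{equation}

By (\ref{parallel}), $\omega_i^{-1}x_n^{(i)}B_n(x^{(i)})\to\alpha_n^2$. The same induction shows that the limits
$$\tau_n=\lim_{i\to\infty}\omega_i^{-1}T_n(x^{(i)})$$
exist and satisfy $\tau_n-\delta\tau_{n-1}-\eta\tau_{n-2}=\alpha_n^2$ for all $n\in\Z$. They vanish unless $1\leq n\leq N-2$. Divide the second identity in (\ref{triads}) by $\omega_i$, pass to the limit and take squares. This gives the first relation in (\ref{rec}), with $\Delta_n=\alpha_n^2$, and (\ref{nothree}) gives the second. By Lemma~\ref{arith}, $\tau=0$. Hence $\alpha=0$, a contradiction. $\Box$

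\subsubsection{Dissipation and instability}

We next bound the dissipation from below by means of finitely many derivatives along the conservative flow. This device is familiar in the linear theory, for example for quadratic symbols in \cite[Section~3.2.2]{PS}. It is used in \cite[Theorem~1.1]{BL} when these derivatives have no common zero on the unit sphere. Here they have many, and we appeal to the Nullstellensatz.

\begin{lemma}\label{coerc}
There is an integer $\ell\geq1$ such that, for all $x\in\R^N$ with $|x|\leq3$,
$$\big(|B(x)|+|x_{N-1}|+|x_N|\big)^\ell\leq C\int_0^1D(\Phi_s(x))\,ds.$$
\end{lemma}

\noindent\textit{Proof of Lemma \ref{coerc}.} By Hilbert's basis theorem, $Z$ is the zero set of $f_0,\dots,f_J$ for some $J$. By Proposition~\ref{rigid} and the Nullstellensatz, a power of each $B_n$ lies in the ideal generated by these polynomials. Thus, for some integer $\ell'$,
\begin{equation}\label{null}
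|B(x)|^{\ell'}\leq C\sum_{j\leq J}|f_j(x)|,\qquad |x|\leq3.
\end{equation}
Let $u$ range over a bounded subset of $C^{J+1}([0,1])$, and put $\rho=\sum_{j\leq J}|u^{(j)}(0)|$. Taylor's formula and the equivalence of norms on polynomials of degree at most $J$ give
$$\|u\|_{L^2(0,h)}\geq c\rho\,h^{J+1/2}-Ch^{J+3/2},\qquad 0<h\leq1.$$
Taking for $h$ a small multiple of $\rho$, we get $\int_0^1u^2\geq c\rho^{2J+3}$. Apply this to the last two components of $s\mapsto\Phi_s(x)$. Since $\nu_{N-1}$ and $\nu_N$ are positive, the result follows from (\ref{null}). $\Box$

\medskip

Consider now the compact set
$$K=\{x\in\R^N:\ x_{N-1}=x_N=0,\ 1/4\leq|x|\leq2\}.$$

\begin{lemma}\label{cone}
There are $r,\gamma,C>0$ with the following property. For each $\bar y\in K$ there are a quadratic form $q$ with $|q(\xi)|\leq C|\xi|^2$ and a unit vector $e$ with $q(e)=1$ such that
\begin{equation}\label{expand}
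\nabla q(\xi)\cdot\big(B'(x)-\eps A\big)\xi\geq2\gamma q(\xi)
\end{equation}
whenever $|x-\bar y|\leq r$, $0\leq\eps\leq r$ and $q(\xi)\geq0$.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{cone}.} Let $\bar y\in K$ and $v_n=k_n\bar y_n$. The entry $\partial_jB_n$ of $B'(\bar y)$ vanishes unless $|j-n|$ is $1$ or $2$, and
$$\partial_{n+1}B_n\,\partial_nB_{n+1}=(\lambda^{-2}v_{n+2}-\delta v_{n-1})(-\delta\lambda^{-2}v_{n+2}-\eta v_{n-1}),$$
$$\partial_{n+2}B_n\,\partial_nB_{n+2}=-\eta\lambda^{-2}v_{n+1}^2.$$
Therefore $\tr B'(\bar y)=0$ and
$$\frac12\tr\big(B'(\bar y)^2\big)=\sum_{n=1}^{N-1}\Big(\delta\eta\,v_{n-1}^2+\frac{\delta^2-\eta}{\lambda^2}v_{n-1}v_{n+2}-\frac{\delta}{\lambda^4}v_{n+2}^2\Big)-\frac{\eta}{\lambda^2}\sum_{n=1}^{N-2}v_{n+1}^2.$$
Since $v_{N-1}=v_N=0$, the terms $v_{n-1}^2$ add up to $|v|^2$. The Cauchy--Schwarz inequality and (\ref{H1}) yield
$$\frac12\tr\big(B'(\bar y)^2\big)\geq\Big(\delta\eta-\frac{\eta+|\delta^2-\eta|}{\lambda^2}-\frac{\delta}{\lambda^4}\Big)|v|^2>0.$$
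The eigenvalues of $B'(\bar y)$ are thus not all purely imaginary. Their sum is zero, so one of them has positive real part.

Choose $\gamma>0$ smaller than this real part and different from the real parts of all the eigenvalues. The matrix $H=B'(\bar y)-\gamma$ is hyperbolic. Decompose $\xi=\xi_++\xi_-$ along its unstable and stable subspaces, and set
$$q(\xi)=\int_0^\infty|e^{-tH}\xi_+|^2dt-\int_0^\infty|e^{tH}\xi_-|^2dt.$$
This form is positive on the unstable subspace, which is not zero, and
$$\nabla q(\xi)\cdot H\xi=|\xi_+|^2+|\xi_-|^2\geq\tfrac12|\xi|^2.$$
Hence (\ref{expand}) holds for all $\xi$ when $x$ is close to $\bar y$ and $\eps$ is small. We multiply $q$ by a positive constant so that $q(e)=1$ for some unit vector $e$. By compactness, finitely many such forms serve for all points of $K$, with a common $r$. We keep the smallest of the corresponding values of $\gamma$. $\Box$

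\subsubsection{Loss of energy at high amplitude}

For $\eps>0$, the process $X(s)=\eps x(\eps s)$ solves
\begin{equation}\label{scaled}
dX=B(X)\,ds-\eps AX\,ds+\eps^{3/2}\sigma\,dW
\end{equation}
with a new Brownian motion, still denoted by $W$. We write $\Prob_y$ for probabilities when $X(0)=y$, and $|E|$ for the Lebesgue measure of a set $E$. We need one smoothing estimate. It plays the role of the quantitative hypoellipticity in \cite{BBCL}, and we prove it at the end of the paper.

\begin{lemma}\label{small}
There is $k>0$ such that, for all small $\eps>0$, all $|y|\leq2$ and all Borel sets $E$ with $|E|\leq\eps^k$,
$$\Prob_y\big(X(1)\in E\big)\leq C\eps.$$
\end{lemma}

Set $L=\lceil(\log\eps)^2\rceil$, and let $\ell$ be as in Lemma~\ref{coerc}.

\begin{proposition}\label{block}
For all small $\eps>0$ and all $y$ with $1/2\leq|y|\leq2$,
$$\Prob_y\Big(\int_0^LD(X(s))\,ds\leq L^{-2\ell}\Big)\leq C\eps.$$
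\end{proposition}

\noindent\textit{Proof of Proposition \ref{block}.} Outside an event of probability at most $C\eps$,
\begin{equation}\label{noise}
|W(j+s)-W(j)|\leq\eps^{-1/2},\qquad 0\leq s\leq1,\quad j=0,\dots,L-1.
\end{equation}
Let $\Omega$ be the event on which (\ref{noise}) holds and $\int_0^LD(X)\,ds\leq L^{-2\ell}$. It suffices to bound its probability, and we may assume that it is not empty.

The flow $\Phi_s$ preserves the norm, and $L\eps\to0$. On $\Omega$, Gronwall's lemma and induction on $j$ therefore show that $|X|\leq3$ on $[0,L]$ and that
\begin{equation}\label{shadow}
|X(j+s)-\Phi_s(X(j))|\leq C\eps,\qquad 0\leq s\leq1,\quad j=0,\dots,L-1.
\end{equation}
Hence $\int_0^1D(\Phi_s(X(j)))\,ds\leq2L^{-2\ell}+C\eps^2$, and Lemma~\ref{coerc} gives
\begin{equation}\label{slow}
|B(X(j))|+|X_{N-1}(j)|+|X_N(j)|\leq CL^{-2}.
\end{equation}
Gronwall's lemma also gives $|\Phi_s(x)-x|\leq C|B(x)|$ for $|x|\leq3$ and $0\leq s\leq1$. Summing over $j$, we deduce from (\ref{shadow}) and (\ref{slow}) that $|X(s)-y|\leq C/L$ on $[0,L]$.

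Let $\bar y$ be obtained from $y$ by setting the last two components to zero. By (\ref{slow}) with $j=0$, we have $|y-\bar y|\leq CL^{-2}$. For small $\eps$, it follows that $\bar y\in K$ and that, on $\Omega$, the path $X$ stays during $[0,L]$ in the closed ball $\mathcal U$ of centre $\bar y$ and radius $r$. This ball is not random. Let $q$ and $e$ be associated with $\bar y$ by Lemma~\ref{cone}.

Fix the increments of $W$ after time $1$. Let $E$ be the closed set of points from which the solution of (\ref{scaled}), started at time $1$, stays in $\mathcal U$ until time $L$. Since $B$ is quadratic and the noise is additive, the difference $\xi$ of two such solutions satisfies
$$\dot\xi=\big(B'(\tilde X)-\eps A\big)\xi,$$
where $\tilde X\in\mathcal U$ is their midpoint. If $\xi(1)=te$ with $t\neq0$, then (\ref{expand}) shows that $q(\xi)$ remains positive and that
$$t^2e^{2\gamma(L-1)}\leq q(\xi(L))\leq C.$$
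Thus every line parallel to $e$ meets $E$ in a set of diameter at most $Ce^{-\gamma L}$. Since $E\subset\mathcal U$, we get $|E|\leq Ce^{-\gamma L}\leq\eps^k$ for small $\eps$. On $\Omega$ we have $X(1)\in E$, and $X(1)$ is independent of the increments which were fixed. Lemma~\ref{small} now gives $\Prob_y(\Omega)\leq C\eps$. $\Box$

\medskip

We return to (\ref{sde}) and show that, if $R=|x(0)|$ is large,
\begin{equation}\label{loss}
\Prob\big(|x(1)|\geq R-\sqrt R\,\big)\leq C/R.
\end{equation}
By (\ref{energy}) and Doob's inequality, $\sup_{t\leq1}|M_t|\leq R^{3/2}$ outside an event of probability at most $C/R$. Suppose that this bound holds and that $|x(1)|\geq R-\sqrt R$. Then (\ref{energy}) gives $\int_0^1D(x)\,dt\leq2R^{3/2}$, and then $R/2\leq|x(t)|\leq2R$ on $[0,1]$. With $\eps=1/R$, this means
\begin{equation}\label{total}
\int_0^RD(X(s))\,ds\leq2\sqrt R,\qquad \frac12\leq|X(s)|\leq2\ \text{ on }[0,R].
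\end{equation}

Consider the $\lfloor R/L\rfloor$ intervals $[jL,(j+1)L]$ contained in $[0,R]$. Call such an interval \emph{quiet} if $1/2\leq|X(jL)|\leq2$ and the integral of $D(X)$ over it is at most $L^{-2\ell}$. Under (\ref{total}), at most $2\sqrt R\,L^{2\ell}$ intervals fail to be quiet, so at least half of them are quiet when $R$ is large. By Proposition~\ref{block} and the Markov property, the expected proportion of quiet intervals is at most $C/R$. Markov's inequality proves (\ref{loss}).

Let $\kappa>0$ and $V(x)=\exp\big(\kappa(1+|x|^2)^{1/2}\big)$. As $B\cdot\nabla V=0$ and $Ax\cdot\nabla V\geq0$, we have $\mathcal L(V^2)\leq C_\kappa V^2$. Hence $P_1(V^2)\leq e^{C_\kappa}V^2$. Together with (\ref{loss}) and the Cauchy--Schwarz inequality, this gives, for large $R=|x|$,
$$P_1V(x)\leq\big(e^{\kappa(1-\sqrt R)}+C'_\kappa R^{-1/2}\big)V(x).$$
Since $P_1V$ is locally bounded, we arrive at
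\begin{equation}\label{drift}
P_1V\leq\tfrac12V+C''_\kappa\quad\text{on }\R^N.
\end{equation}

\subsubsection{Exponential convergence to the stationary measure}

For a continuous path $w$ with $w(0)=0$, let $\Psi_t(y,\eps,w)$ be the value at time $t$ of the solution of
$$X(t)=y+\int_0^t\big(B(X)-\eps AX\big)\,ds+\sigma w(t).$$
An energy estimate for $X-\sigma w$ shows that this solution is global. It depends analytically on $(y,\eps,w)$, with the uniform norm on paths, because the equation is polynomial. The following lemma uses the classical saturation argument (see \cite{JK,R}).

\begin{lemma}\label{control}
For all $y\in\R^N$, $\eps\geq0$ and $t>0$, the points $\Psi_t(y,\eps,w)$ with $w$ piecewise linear are dense in $\R^N$.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{control}.} Let $\mathcal S$ be the set of vectors $v$ such that every point $x$ can be steered arbitrarily close to $x+v$ in an arbitrarily short time. By continuous dependence on the initial point, $\mathcal S$ is stable under addition. It contains $\R e_1$ and $\R e_2$, as one sees by using steep linear controls.

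Suppose that $\R v\subset\mathcal S$. We can move from $x$ to $x+\Lambda v$, follow the uncontrolled equation for a time $\Lambda^{-2}$, and move back by $-\Lambda v$. The end point is $x+B(v)+O(1/\Lambda)$, so $B(v)\in\mathcal S$. For $1\leq n\leq N-2$ and $\theta\in\R$, with $e_0=0$,
\begin{equation}\label{bracket}
B(\theta e_n+e_{n+1})=\theta\,(k_{n-1}e_{n-1}-\eta k_ne_{n+2}).
\end{equation}
By induction, $\mathcal S$ contains every line $\R e_n$, and so $\mathcal S=\R^N$. To approach a given point at time $t$, move quickly near its preimage under the uncontrolled flow at time $t$, and then keep $w$ constant. $\Box$

\medskip

By (\ref{bracket}), the vector fields $e_1$, $e_2$ and their iterated brackets with the drift span $\R^N$ at every point. H\"ormander's theorem \cite{H,IK} shows that $P_t(x,\cdot)$ has a density $p_t(x,x')$ which is smooth in $(x,x')$, and that stationary measures have smooth densities. Choose open balls $O$ and $O'$ such that $p_1\geq c$ on $O\times O'$. Wiener measure has full support, so Lemma~\ref{control} with $\eps=1$ gives $P_1(x,O)>0$ for all $x$. This function is lower semicontinuous, hence bounded below on compact sets. For $x$ in any compact set, $P_2(x,\cdot)$ therefore dominates a fixed positive multiple of Lebesgue measure on $O'$.

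We use Harris' theorem in the form given in \cite{HaM}. Suppose that a Markov kernel $P$ satisfies $PV\leq\theta V+C$ with $V\geq1$ and $\theta<1$, and that on each sublevel set of $V$ it dominates a fixed non-zero measure. Then $P$ has a unique invariant probability measure $\mu$, the function $V$ is $\mu$-integrable, and $\|P^j(x,\cdot)-\mu\|_{TV}\leq CV(x)e^{-cj}$.

By (\ref{drift}), this applies to $P_2$ for every $\kappa>0$. Each $\mu P_t$ is invariant under $P_2$, so $\mu P_t=\mu$. Since $P_t$ does not increase the total variation distance, the choice $\kappa=1$ gives (\ref{mix}). Part (i) of the theorem now follows once Lemma~\ref{small} is established.

\medskip

\noindent\textit{Proof of Lemma \ref{small}.} By compactness, it is enough to consider $y$ near a fixed point $y_0$. Lemma~\ref{control} provides a piecewise linear $w_0$ such that all the components of $\bar X(t)=\Psi_t(y_0,0,w_0)$ are non-zero at $t=1$, and hence on some interval $I\subset[0,1]$.

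We claim that the derivative of $w\mapsto\Psi_1(y_0,0,w)$ at $w_0$ maps the Cameron--Martin space onto $\R^N$. Let $\psi(1)$ be orthogonal to the image, and solve $\dot\psi=-B'(\bar X)^T\psi$ backwards. Then $\int_0^1\sigma\psi\cdot\dot w\,dt=0$ for every Cameron--Martin path $w$, so $\psi_1=\psi_2=0$. If $\psi_1,\dots,\psi_{n+1}$ vanish on $I$ and $n\leq N-2$, the equation for $\psi_n$ reduces there to
$$0=\eta k_n\bar X_{n+1}\psi_{n+2}.$$
By induction $\psi=0$ on $I$. Thus $\psi(1)=0$, which proves the claim.

Choose an orthonormal family $\varphi_1,\dots,\varphi_m$ in the Cameron--Martin space whose span contains $w_0$ and is mapped onto $\R^N$ by this derivative. For $z\in\R^m$, set
$$G(z)=\Psi_1\Big(y,\eps,w+\sum_iz_i\varphi_i\Big).$$
When $(y,\eps,w)=(y_0,0,0)$, the map $G$ is a submersion at some point. After renumbering, the Jacobian determinant $\mathcal J$ of $G$ with respect to $z_1,\dots,z_N$ is then an analytic function which is not identically zero. Some directional derivative $\partial_v^j\mathcal J(0)$, $j\geq0$, is therefore non-zero. By continuity there is $\rho>0$ such that
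$$|\partial_v^j\mathcal J|\geq c\quad\text{and}\quad\|G\|_{C^2}\leq C\quad\text{on }Q=[-\rho,\rho]^m,$$
whenever $|y-y_0|$, $\eps$ and $\|w\|_\infty$ are at most $\rho$.

Recall the sublevel estimate: if $j\geq1$ and $|u^{(j)}|\geq c$ on an interval, then $|\{|u|\leq s\}|\leq C_j(s/c)^{1/j}$ (see \cite{CCW}). Applying it on lines parallel to $v$, we find $\theta>0$ such that
$$|\{z\in Q:|\mathcal J(z)|\leq s\}|\leq Cs^\theta,\qquad 0<s<1.$$
This is also true, trivially, if $j=0$.

Next fix $z_{N+1},\dots,z_m$, and divide $[-\rho,\rho]^N$ into $O(s^{-N})$ cubes whose side is a small multiple of $s$. At a point where $|\mathcal J|>s$, the inverse of the Jacobian matrix has norm at most $C/s$. On a cube containing such a point, the $C^2$ bound therefore shows that $G$ is injective and that $|\mathcal J|\geq s/2$. The part of this cube which is mapped into $E$ has measure at most $2|E|/s$. Altogether,
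\begin{equation}\label{preimage}
|Q\cap G^{-1}(E)|\leq C\big(s^\theta+s^{-N-1}|E|\big).
\end{equation}

Finally, write $W=W'+\sum_i\zeta_i\varphi_i$ on $[0,1]$, where $\zeta$ is a standard Gaussian vector independent of $W'$. Then $X(1)=G(\eps^{3/2}\zeta)$, with $w=\eps^{3/2}W'$. The probability that $\|w\|_\infty>\rho$ or that $\eps^{3/2}\zeta\notin Q$ is at most $C\eps$, and the density of $\eps^{3/2}\zeta$ is at most $\eps^{-3m/2}$. Conditioning on $W'$ and using (\ref{preimage}), we obtain
$$\Prob_y\big(X(1)\in E\big)\leq C\eps+C\eps^{-3m/2}\big(s^\theta+s^{-N-1}|E|\big).$$
Choose $s$ so that $s^\theta=\eps^{1+3m/2}$. The right-hand side is then at most $C\eps$ when $|E|\leq\eps^k$ and $k$ is large enough. Lemma~\ref{small} is proved, and with it Theorem~\ref{main}. $\Box$

\end{document}
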